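\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\perf}{\mathrm{Perf}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\pic}{\mathrm{pic}}
\newcommand{\ddim}{\operatorname{ddim}}
\newcommand{\einf}{\mathbf{E}_\infty}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\wt}{\widetilde}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Noncommutative Deligne--Illusie degeneration over an arbitrary base}
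\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be any commutative $\F_p$-algebra. We prove that a smooth and proper dg category over $A$ has locally free Hochschild homology and degenerate Hodge-to-de Rham spectral sequence if it lifts to $W_2(A)$ and its fibers have Hochschild homology in degrees $[-p,p]$. For reduced $A$, it is enough that no two of the degrees differ by $2mp+1$ with $m \geq 1$. The condition on degrees can also be exchanged for a bound on the length of a resolution of the diagonal, and in this form the theorem holds for $\Z/2$-graded dg algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$. Deligne and Illusie \cite{DI} showed that the Hodge-to-de Rham spectral sequence of a smooth and proper $k$-variety degenerates if the variety lifts to $W_2(k)$ and has dimension at most $p$. Their method also gives local freeness and degeneration in families, with no regularity assumption on the base \cite[Sec.~4.1]{DI}.

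For a smooth and proper dg category $\cC$ over a commutative ring $A$, the role of Hodge cohomology is played by Hochschild homology $\HH(\cC/A)$, a perfect complex with an action of $S^1$. The Tate spectral sequence of this action,
\[ \HH_*(\cC/A)[t^{\pm 1}] \implies \HP_*(\cC/A), \]
is the \emph{noncommutative Hodge-to-de Rham spectral sequence}. Kaledin \cite{K1,K2} proved an analog of the Deligne--Illusie theorem for it, under a bound on Hochschild cohomology, and deduced degeneration in characteristic zero. Using topological Hochschild homology, Mathew obtained the following.

\begin{theorem}[{Mathew \cite[Th.~1.2, Th.~1.4]{Mat}}]\label{mathew}
Let $\cC$ be a smooth and proper dg category over an $\F_p$-algebra $A$, with a smooth and proper lift over a flat $\Z/p^2$-lift $\wt A$ of $A$. Suppose that one of the following holds:
\begin{enumerate}
\item $A$ is a perfect field and $\HH_i(\cC/A)=0$ for $|i|>p$.
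\item $A$ is regular noetherian with finite Frobenius and $\HH_i(\cC/A)=0$ for $|i|>p-1$.
\end{enumerate}
Then $\HH_*(\cC/A)$ is projective and the Hodge-to-de Rham spectral sequence degenerates.
\end{theorem}

For smooth $A$, odd $p$ and degrees $|i| \leq p-3$, Petrov, Vaintrob and Vologodsky \cite{PVV} obtain the same conclusion from a Fontaine--Laffaille structure. Both relative arguments depend on the regularity of the base. Over $\F_p$, Devalapurkar \cite{Dev1} enlarges the interval to $[-p^n,p^n]$, at the price of a lift to the ring spectrum $\mathrm{BP}\langle n-1\rangle$.

Our first result removes all hypotheses on the base. For reduced bases it also allows arbitrarily large amplitude, still assuming only a lift to $W_2$. For a prime $\fp \subset A$ with residue field $\kappa$, put $S_\fp = \{ i : \HH_i(\cC_\kappa/\kappa) \neq 0\}$.

\begin{theorem}\label{main}
Let $A$ be any commutative $\F_p$-algebra, and let $\cC$ be a smooth and proper dg category over $A$ with a smooth and proper lift to $W_2(A)$. Suppose that one of the following holds:
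\begin{enumerate}
\item Every $S_\fp$ is contained in $[-p,p]$.
\item $A$ is reduced, and no $S_\fp$ contains two integers whose difference is $2mp+1$ with $m\geq 1$.
\end{enumerate}
Then each $\HH_i(\cC/A)$ is a finitely generated projective $A$-module, and the Hodge-to-de Rham spectral sequence degenerates at $E_2$.
\end{theorem}

This contains both parts of Theorem~\ref{mathew}, and improves the range in the second. Over a general base, one cannot replace $W_2(A)$ by an arbitrary flat lift. See Remarks~\ref{compare} and \ref{flatlift}.

Conditions on degrees have no counterpart for $\Z/2$-graded dg algebras, which occur in the degeneration conjecture of Kontsevich and Soibelman \cite[Conj.~9.1.2]{KS}; compare the introduction of \cite{KKM}. Our second result uses a notion of dimension instead, as in \cite{Rou, BF}. The \emph{diagonal dimension} $\ddim B$ of a dg algebra $B$ over $A$ is the least $d$ such that the diagonal bimodule is a retract of an iterated extension of $d+1$ bimodules, each a finite sum of shifts of $B \otimes_A B^{\mathrm{op}}$. It is finite exactly when $B$ is smooth.

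\begin{theorem}\label{dimthm}
Let $A$ be any commutative $\F_p$-algebra. Let $B$ be a smooth and proper dg algebra over $A$, either $\Z$-graded or $\Z/2$-graded, with a smooth and proper lift $\wt B$ to $W_2(A)$. Suppose that one of the following holds:
\begin{enumerate}
\item $\ddim B \leq 2p$, and the homology of $\wt B$ is projective over $W_2(A)$.
\item $\ddim B \leq p+1$, and $A$ is a field.
\end{enumerate}
Then each $\HH_i(B/A)$ is a finitely generated projective $A$-module, and the Hodge-to-de Rham spectral sequence degenerates at $E_2$.
\end{theorem}

A smooth projective variety of dimension $n$ has a generator whose endomorphism algebra has diagonal dimension at most $2n$ \cite{Rou, BF}, so the bound $2p$ corresponds to the bound of Deligne and Illusie. The hypotheses hold at all large primes for an algebra spread out from a field of characteristic zero. Thus Theorem~\ref{dimthm} is an effective characteristic $p$ form of the statement conjectured in \cite{KS}. Both of our theorems include $p=2$. We do not know whether reducedness is needed in Theorem~\ref{main}(2), or whether the constants in Theorem~\ref{dimthm} are optimal.

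As in \cite{Mat}, the cyclotomic Frobenius takes the place of the Cartier isomorphism. For singular $A$ there is no usable calculation of $\THH(A)$, so we base change along the Frobenius $\THH(A) \to A^{tC_p}$. The main point (Corollary~\ref{key}) is that, for any ideal $J$ with $J^p=0$, the map
\[ \THH(W_2(A)) \to \tau_{[0,2p-1]} A^{tC_p} \]
factors through $A/J$ as a map of modules. This allows an induction over Artinian rings, modeled on \cite[Sec.~4.1]{DI}, which needs a K\"unneth theorem only over the residue field. We formulate the outcome as a formality criterion, Proposition~\ref{criterion}, and deduce part (1) of both theorems from it.

For part (2) of each theorem, we show that a lift provides a derivative with respect to the B\"okstedt element. This is a variant, for lifts mod $p^2$, of Devalapurkar's topological Sen operator \cite{Dev2}. Its commutative model is the $\Z/p$-grading on the de Rham complex due to Drinfeld and Bhatt--Lurie \cite{BL}.

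\section{Topological Hochschild homology and the Tate-valued Frobenius}

\subsection{Conventions and formality}

We treat the two gradings together. Let $\Lambda$ be either $\Z$ or, in the \emph{periodic case}, the commutative dg ring $\Z[\beta^{\pm1}]$ with $|\beta|=2$. For a commutative ring $R$, put $R_\Lambda = R \otimes_\Z \Lambda$. By a \emph{category over $R$} we mean an $R_\Lambda$-linear idempotent-complete stable $\infty$-category $\cC$, and we write
\[ N(\cC) = \HH(\cC/R_\Lambda) = \THH(\cC) \otimes_{\THH(R_\Lambda)} R_\Lambda. \]
Tensor products are derived, and a ring in a subscript denotes base change.

The functor $\THH$ is symmetric monoidal, with values in $\THH(R_\Lambda)$-modules in cyclotomic spectra in the sense of \cite{NS}. It therefore takes smooth and proper categories to dualizable objects. Smooth and proper categories over a filtered colimit of $\einf$-rings descend to a finite stage. For these facts see \cite{Toen}, \cite[Sec.~2, Sec.~4.1]{Mat} and \cite[Sec.~3]{KKM}.

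\begin{definition}
An object $N \in \perf(R_\Lambda)^{BS^1}$ is \emph{formal} if each $\pi_i N$ is a finitely generated projective $R$-module and the $S^1$-action is trivial.
\end{definition}

Given projectivity, the action is trivial if and only if $\pi_* N^{hS^1} \to \pi_* N$ is surjective, if and only if the Tate spectral sequence degenerates \cite[Sec.~3]{Mat}. So our theorems assert that $N(\cC)$ is formal.

\begin{lemma}\label{detect}
Let $A$ be noetherian and $N \in \perf(A_\Lambda)^{BS^1}$. If $N \otimes_A A/\fm^n$ is formal for all maximal ideals $\fm$ and all $n$, then $N$ is formal.
\end{lemma}
\begin{proof}
Let $\widehat A$ be the completion at $\fm$. Since $N$ is perfect, $N \otimes_A \widehat A \simeq \varprojlim N \otimes_A A/\fm^n$. Choosing compatible bases of the terms shows that this is a free $\widehat A_\Lambda$-module. Hence the finitely generated $A$-modules $\pi_i N$ are projective. A first nonzero differential in the Tate spectral sequence would be a map between two of them which vanishes modulo every $\fm^n$, and this is impossible.
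\end{proof}

Let $k$ be a field of characteristic $p$ and $K = k_\Lambda$. The ring $\pi_* K^{hS^1}$ is $k[t]$ or $k[[\beta t]][\beta^{\pm 1}]$, with $|t|=-2$. It is a graded discrete valuation ring with graded fraction field $L = \pi_* K^{tS^1}$. By \cite[Sec.~7]{MNN}, the functor $V \mapsto V^{hS^1}$ identifies $K$-modules with $S^1$-action with $t$-complete $K^{hS^1}$-modules, and $V^{hS^1}/t \simeq V$. If $V$ is perfect over $K$, then $V^{hS^1}$ is thus a finite sum of shifts of modules $K^{hS^1}$ and $K^{hS^1}/t^n$. It follows that the unit generates $\perf(K)^{BS^1}$ as a thick subcategory. Since $V^{tC_p} \simeq V^{tS^1}/p$ \cite[Lemma IV.4.12]{NS}, it also follows that
\begin{equation}\label{ineq}
\dim_L \pi_* V^{tC_p} = 2 \dim_L \pi_* V^{tS^1} \leq 2 \dim V,
\end{equation}
with equality exactly when the action is trivial. Here $\dim V$ is the dimension of $\pi_* V$ over the graded field $\pi_* K$.

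\subsection{Periodic coefficients}

Put $T(R) = \THH(R) \otimes_\Z \Lambda$. The basepoint of the circle gives a nonequivariant $\einf$-map $T(R) \to \THH(R_\Lambda)$. In the periodic case the target has an extra class $\beta^{-1} d\beta$, which we need to remove. The following argument is suggested by the calculation of $\THH$ of Thom spectra \cite{Sch}. We give $\beta$ weight $2$, so that $\Lambda$ and $\THH(\Lambda)$ are $\einf$-algebras in graded spectra.

\begin{proposition}\label{moduleP}
There is a map of graded $\THH(\Lambda)$-modules $\THH(\Lambda) \to P$ such that:
\begin{enumerate}
\item The composite $T(\Z) \to \THH(\Lambda) \to P$ is an equivalence.
\item If $E$ is an $\einf$-$\THH(\Lambda)$-algebra, graded or not, with $\pi_{\mathrm{odd}} E = 0$, then the unit of $E$ extends to a module map $P \to E$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $\Lambda = \Z$, take $P = \THH(\Z)$. Suppose we are in the periodic case. For a graded $\einf$-ring $E$, let $\pic(E)$ be the Picard spectrum of graded $E$-modules. The complex $J$-homomorphism gives a map $j_E \colon ku \to \pic(E)$, natural in $E$, which sends a vector space $V$ to $S^V \otimes E$ shifted in weight by $2\dim_{\mathbb{C}} V$. Because of the unit $\beta$, the map $j_\Lambda$ is zero on $\pi_0$. The weight zero part of $\Lambda$ is $\Z$, so $j_\Lambda$ factors through $\Sigma \mathrm{gl}_1(\Z) = \Sigma \Z/2$. As $H^1(ku;\Z/2)=0$, it is null. Fix a nullhomotopy.

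There is a circle of $\einf$-maps $\iota_z \colon \Lambda \to \THH(\Lambda)$, $z \in S^1$. These carry our nullhomotopy to a loop of nullhomotopies of $j_{\THH(\Lambda)}$, that is, to a map $\Sigma^2 ku \to \pic(\THH(\Lambda))$. Restricting along $\mathbb{CP}^\infty \to BU = \Omega^\infty \Sigma^2 ku$, we get an action of $G = U(1)$ on the free graded module $\THH(\Lambda)$.

The nullhomotopy identifies $j_\Lambda(\mathbb{C})$ with $\Lambda$ by means of $\pm\beta$. So the $G$-orbit of $1$ is, up to orientation, the loop $z \mapsto \iota_z(\beta)/\beta$. Its class in $\HH_*(\Lambda/\Z) = \Lambda \oplus \Lambda\, d\beta$ is $\pm\beta^{-1}d\beta$. Hence the $G$-equivariant orbit map
\[ T(\Z) \otimes G_+ \to \THH(\Lambda) \]
becomes an equivalence after applying $- \otimes_{\THH(\Z)} \Z$. Both sides are bounded below in each weight, so it is an equivalence. Thus $P = \THH(\Lambda)_{hG}$ satisfies (1).

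For $E$ as in (2), the induced action on $E$ is classified by a pointed map from $\mathbb{CP}^\infty$ to $B\mathrm{GL}_1(E)$, where we use the weight zero part in the graded case. The source has even cells and the target has homotopy only in odd degrees. So the action is trivial, which gives the map $P \to E_{hG} \to E$.
\end{proof}

For an $\einf$-ring $E$, let
\[ \phi \colon \THH(E) \to \THH(E)^{tC_p} \to E^{tC_p} \]
be the cyclotomic Frobenius followed by the augmentation. The $\THH(\Lambda)$-algebras $\Lambda$ and $\Lambda^{tC_p} \simeq \Lambda^{tS^1}/p$ have even homotopy. We fix maps from $P$ to each of them as in (2), the first one graded.

\begin{construction}\label{consX}
For a category $\cC$ over $R$, put
\[ X(\cC) = \THH(\cC) \otimes_{\THH(\Lambda)} P. \]
Then $X(\cC_{R'}) \simeq X(\cC) \otimes_{\THH(R)} \THH(R')$ for any $R$-algebra $R'$. If $\cC$ is smooth and proper, $X(\cC)$ is a perfect $T(R)$-module by (1). For $E = R_\Lambda$ and for $E = R_\Lambda^{tC_p}$, the chosen maps out of $P$ induce a map
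\begin{equation}\label{XE}
X(\cC) \otimes_{T(R)} E \to \THH(\cC) \otimes_{\THH(R_\Lambda)} E,
\end{equation}
natural in $R$ and $\cC$. It is an equivalence. Indeed, it is defined for any $\THH(R_\Lambda)$-module in place of $\THH(\cC)$, both sides preserve colimits, and for the free module it is an equivalence by (1). In particular,
\begin{equation}\label{XN}
X(\cC) \otimes_{\THH(R)} R \simeq N(\cC).
\end{equation}
\end{construction}

We will also use filtered spectra, meaning towers $V^\bullet = (\cdots \to V^{w+1} \to V^w \to \cdots)$ with the Day convolution product. The underlying spectrum is the colimit. Graded spectra give filtered ones by the symmetric monoidal rule $V^w = \bigoplus_{v \geq w} V_v$, and ungraded rings are placed in weight zero. Thus $\Lambda$ gives $\Lambda^\bullet = \tau_{\geq \bullet}\Lambda$. Since $P$ and $P \to \Lambda$ are graded, the definition of $X$ and the equivalence \eqref{XN} apply to filtered algebras.

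Call $V^\bullet$ \emph{diagonally connective} if each $V^w$ is $w$-connective. This property is preserved by colimits and tensor products. Hence if a filtered $\Lambda^\bullet$-algebra $B^\bullet$ has it, so does $X(B^\bullet)$.

\subsection{The Cartier map}

Let $A$ be a commutative $\F_p$-algebra and put $Q(A) = \tau_{\geq 0} A^{tC_p}$. Then $\pi_n Q(A) \cong A$ for all $n \geq 0$. We always regard $Q(A)$ as a $\THH(A)$-algebra through $\phi$, which is equivariant for the action of $S^1 \cong S^1/C_p$. The restriction of $\phi$ to $A$ is the \emph{Tate-valued Frobenius}
\[ \varphi \colon A \to (A^{\otimes p})^{tC_p} \to A^{tC_p}, \]
the composite of the Tate diagonal and the multiplication \cite[Sec.~IV.1, IV.2]{NS}. It induces the Frobenius on $\pi_0$. There is also the canonical map $\can \colon A \to A^{hC_p} \to A^{tC_p}$, which is equivariant for the trivial action on $A$.

For a category $\cC$ over $A$, put
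\[ Y(\cC) = X(\cC) \otimes_{\THH(A)} Q(A). \]
The equivalence \eqref{XE} and the cyclotomic Frobenius of $\THH(\cC)$ give a map
\begin{equation}\label{cartier}
c \colon Y(\cC) \to \THH(\cC) \otimes_{\THH(A_\Lambda)} A_\Lambda^{tC_p} \to N(\cC)^{tC_p},
\end{equation}
compatible with base change in $A$. The second arrow is also studied in \cite{Rez}. If $A$ is local with residue field $k$, we have in addition the reduction map
\[ \rho \colon Y(\cC) \to Y(\cC) \otimes_{Q(A)} k \simeq N(\cC_k)^{(1)}, \]
where the superscript denotes base change along the Frobenius of $k$.

\begin{proposition}\label{fieldcartier}
Let $\cC$ be smooth and proper over a perfect field $k$, and put $K = k_\Lambda$. If homogeneous elements $e_1, \dots, e_r \in \pi_* Y(\cC)$ map to a basis under $\rho$, then the $K^{tC_p}$-module $N(\cC)^{tC_p}$ is free on $c(e_1), \dots, c(e_r)$.
\end{proposition}
\begin{proof}
First, the second arrow in \eqref{cartier} is an equivalence, by the argument of \cite[Sec.~2.4]{Mat}. Namely, it is a lax symmetric monoidal transformation of functors on dualizable $\THH(K)$-modules in cyclotomic spectra. Its source is symmetric monoidal. So is its target, because the unit generates $\perf(K)^{BS^1}$. Such a transformation is invertible \cite[Prop.~4.6]{AMN}.

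Put $Q_\Lambda = T(k) \otimes_{\THH(k)} Q(k)$, and let $C$ be the cofiber of the map from a free $Q_\Lambda$-module to $Y(\cC)$ given by the $e_j$. It remains to show that $C \otimes_{Q_\Lambda} K^{tC_p} = 0$.

Recall that $\pi_* \THH(k) = k[\sigma]$ with $|\sigma|=2$, and that the cyclotomic Frobenius takes $\sigma$ to a unit \cite{HM}, \cite[Sec.~IV.4]{NS}. Hence $\phi(\sigma) \in k^\times t^{-1}$. So $Q(k)$ is free of rank two over $\THH(k)$, and $Q(k)/\sigma = \tau_{\leq 1} Q(k)$. Thus $C$ is perfect over $T(k)$. By assumption $C \otimes_{Q(k)} k = 0$, and so $C/\sigma = 0$. If $\Lambda = \Z$, this forces $C=0$.

In the periodic case it shows that $\pi_* C$ is annihilated by a nonzero element of $\pi_0 T(k) = k[\sigma/\beta]$. So it suffices to see that $\pi_0 T(k)$ injects into the field $\pi_0 K^{tC_p} = k((\beta t))$. The $C_p$-equivariant map $\beta^p \colon (S^2)^{\otimes p} \to \Lambda$ lands in the weight $2p$ summand $\Z\beta^p$. Therefore $\varphi(\beta)$ lies in $\pi_2 (\Z\beta^p)^{tC_p} = \F_p \beta^p t^{p-1}$, and it is nonzero because it is a unit. So $\sigma/\beta$ maps to a nonzero multiple of $(\beta t)^{-p}$, which is transcendental over $k$.
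\end{proof}

\section{Lifting to the Witt vectors}

In this section $A$ is any commutative $\F_p$-algebra, $Q = Q(A)$, $W = W_2(A)$, and $r \colon W \to A$ is the projection. Our goal is a replacement for the low-degree calculation of $\THH(W_2(k))$ in \cite[Prop.~3.6]{Mat}. We first compare $\varphi$ with $\can$. The link between lifts mod $p^2$ and the first two layers of a Tate complex, and the use of the normalizer of $C_p$ to go further, are ideas of Kaledin \cite{K1,K2}.

\begin{lemma}\label{twomaps}
There is a ring homomorphism $F \colon W \to A$ such that $\varphi \circ r$ and $\can \circ F$ are homotopic as $\einf$-maps $W \to \tau_{\leq 2p-3} Q$.
\end{lemma}
\begin{proof}
By Hesselholt and Madsen \cite[Th.~F]{HM}, together with \cite[Th.~II.4.10]{NS}, the $\einf$-ring
\[ \THH(A)^{C_p} = \THH(A) \times_{\THH(A)^{tC_p}} \THH(A)^{hC_p} \]
has $\pi_0 = W$. The first projection induces $r$, and its fiber $\THH(A)_{hC_p}$ has $\pi_0 = \ker r$. Let $D$ be the pullback of this projection along $A \to \THH(A)$. Then $D$ is connective, and $\pi_0 D = W$ by the five lemma.

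Apply the augmentation $\THH(A) \to A$ and take connective covers, noting that $\tau_{\geq 0} A^{hC_p} = A$. We obtain a map
\[ D \to A \times_{\varphi,\, \tau_{\leq 1} Q,\, \can} A \]
compatible with the first projections. The target is discrete, because $\can$ is surjective on $\pi_0$. So the map factors through $W$. This gives $F$, together with the required homotopy in $\tau_{\leq 1} Q$.

The group $\F_p^\times = \mathrm{Aut}(C_p)$ acts on $Q$. Both $\can$ and $\varphi$ factor as $\einf$-maps through $Q' = Q^{h\F_p^\times}$. For $\varphi$, this follows from the uniqueness of the Tate diagonal as a lax symmetric monoidal transformation \cite[Sec.~III.3, IV.1]{NS}. By the calculation of the homology of $C_p$, an element $a \in \F_p^\times$ acts on $\pi_{2j} Q$ and $\pi_{2j+1} Q$ by $a^j$. Hence $\tau_{\leq 2p-3} Q' \to \tau_{\leq 1} Q$ is an equivalence. The two maps therefore agree in $\tau_{\leq 2p-3} Q'$, and so in $\tau_{\leq 2p-3} Q$.
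\end{proof}

For $\THH$, the circle action lets us gain two more degrees.

\begin{proposition}\label{factor}
The $\einf$-map $\THH(W) \to \THH(A) \xrightarrow{\phi} \tau_{\leq 2p-1} Q$ is homotopic, nonequivariantly, to
\[ \THH(W) \to W \xrightarrow{r} A \xrightarrow{\varphi} \tau_{\leq 2p-1} Q. \]
\end{proposition}
\begin{proof}
Give $W$ the trivial $S^1$-action. Using the equivariant map $\can \circ F$, form the $\einf$-ring with $S^1$-action
\[ E = W \times_{\tau_{\leq 2p-3} Q} \tau_{\leq 2p-1} Q. \]
The map $\can \circ F$ also gives an equivariant section of $E \to W$. So $E$ is an augmented $W$-algebra with $S^1$-action, and its augmentation ideal is $I = \tau_{[2p-2,2p-1]} Q$.

We claim that the action on $E$ is trivial. The natural equivariant map $A \otimes_\Z \Z^{tC_p} \to A^{tC_p}$ is an equivalence, as one sees from a free resolution of the abelian group $A$. Since $\pi_* \Z^{tC_p} = \F_p[t^{\pm 1}]$, it identifies $I$ with $A \otimes_\Z \Sigma^{2p-2}\F_p$. A circle action on a complex with a single homology group is trivial, so the action on the $W$-module $I$ is trivial.

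Next, the free nonunital $\einf$-algebra on an $n$-connective module agrees with that module in degrees $<2n$. By monadicity, passage to the augmentation ideal is therefore an equivalence from augmented $\einf$-$W$-algebras whose ideal lies in degrees $[n,2n-1]$ to $W$-modules in those degrees. This applies with $n = 2p-2 \geq 2$, and proves the claim.

By Lemma~\ref{twomaps}, the map $\varphi \circ r$ lifts to a nonequivariant $\einf$-map $W \to E$. Now $\THH(W)$ is the free $\einf$-ring with $S^1$-action on $W$ \cite[Prop.~IV.2.2]{NS}. So the lift extends to an equivariant map $\THH(W) \to E$, whose composite to $\tau_{\leq 2p-1}Q$ is the map in the statement. As the action on $E$ is trivial, the same universal property shows that this extension is the composite $\THH(W) \to W \to E$.
\end{proof}

\begin{corollary}\label{key}
Let $J \subset A$ be an ideal with $J^p=0$. There is a map of $\THH(W)$-modules $A/J \to \tau_{\leq 2p-1} Q$ which sends $1$ to $1$.
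\end{corollary}
\begin{proof}
By Proposition~\ref{factor}, it suffices to show that $J \to A \xrightarrow{\varphi} Q$ is null as a map of $A$-modules. Since $J$ is connective, we may replace $Q$ by $A^{tC_p}$. The Tate diagonal is natural and lax symmetric monoidal, so this map factors $A$-linearly as
\[ J \to (J^{\otimes p})^{tC_p} \to A^{tC_p}. \]
The second arrow comes from the multiplication $J^{\otimes p} \to A$, a map of $C_p$-equivariant $A^{\otimes p}$-modules. Its source is connective, its target is discrete, and it is zero on $\pi_0$. Hence it is null.
\end{proof}

\section{The degeneration argument}

\subsection{Artinian bases}

In this subsection, $A$ is an Artinian local $\F_p$-algebra with maximal ideal $\fm$ and perfect residue field $k$, and $\cC$ is smooth and proper over $A$. The first step does not use a lift.

\begin{proposition}\label{artin}
If $\rho \colon Y(\cC) \to N(\cC_k)^{(1)}$ is surjective on homotopy groups, then $N(\cC)$ is formal.
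\end{proposition}
\begin{proof}
Write $N = N(\cC)$ and $r = \dim N_k$, and let $\ell$ be the length of $A$. Regard $A$ as a $k$-algebra by its coefficient field. Choose $e_1, \dots, e_r \in \pi_* Y(\cC)$ mapping to a basis under $\rho$. By Proposition~\ref{fieldcartier}, the classes $c(e_j)$ map to a basis of $N_k^{tC_p}$ over $k_\Lambda^{tC_p}$. Hence $\pi_* N^{tC_p} \to \pi_* N_k^{tC_p}$ is surjective, and its target has dimension $2r$ over $L = \pi_* k_\Lambda^{tS^1}$. Choose a graded $L$-subspace $H \subset \pi_* N^{tC_p}$ which maps isomorphically onto the target.

For a discrete $A$-module $V$ of finite length, there is a natural map
\[ V \otimes_k H \to \pi_* (V \otimes_A N)^{tC_p}. \]
It is bijective for $V=k$. Suppose that it is bijective for the outer terms of an exact sequence $0 \to V' \to V \to V'' \to 0$. Surjectivity for $V''$ forces the connecting maps on the right-hand side to vanish, and the five lemma gives bijectivity for $V$. Thus it is bijective for $V=A$, and \eqref{ineq} yields
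\[ 2r\ell = \dim_L \pi_* N^{tC_p} \leq 2 \dim N \leq 2 \big( \dim (\fm \otimes_A N) + \dim N_k \big) \leq 2r\ell. \]
The last step uses a composition series of $\fm$.

All the inequalities are therefore equalities. Equality in the second says that $\pi_* N \to \pi_* N_k$ is surjective, so $N$ is a free $A_\Lambda$-module by Nakayama's lemma. Equality in the first says that the action is trivial $k_\Lambda$-linearly, so $\pi_* N^{hS^1} \to \pi_* N$ is surjective. Hence $N$ is formal.
\end{proof}

\begin{proposition}[Formality criterion]\label{criterion}
Let $\wt\cC$ be a lift of $\cC$ to $W = W_2(A)$. Suppose that for each $i \in \Z$ there is a map of $\THH(W)$-modules $Z_i \to X(\wt\cC)$ such that:
\begin{enumerate}
\item $Z_i$ is $(i-2p)$-connective.
\item For each quotient $A'$ of $A$, the map $\pi_i (Z_i \otimes_{\THH(W)} A') \to \pi_i N(\cC_{A'})$ is surjective.
\end{enumerate}
Then $N(\cC)$ is formal.
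\end{proposition}
\begin{proof}
The hypotheses pass to quotients of $A$ by base change, and we use induction on the length. If $A=k$, put $J=0$. Otherwise let $J$ be the last nonzero power of $\fm$. In either case $J^p=0$, and $N(\cC_{A'})$ is free for $A' = A/J$.

Let $v \in \pi_i N(\cC_k)$. By freeness and (2), it comes from a class in $\pi_i(Z_i \otimes A')$, where tensor products are over $\THH(W)$. Corollary~\ref{key} gives maps
\[ \pi_i (Z_i \otimes A') \longrightarrow \pi_i (Z_i \otimes \tau_{\leq 2p-1} Q(A)) \longleftarrow \pi_i (Z_i \otimes Q(A)). \]
The right-hand map is surjective, because $Z_i \otimes \tau_{\geq 2p} Q(A)$ is $i$-connective by (1). We thus obtain a class in $\pi_i(Z_i \otimes Q(A))$, and hence one in $\pi_i Y(\cC)$.

The composite $A' \to \tau_{\leq 2p-1} Q(A) \to k$ is the projection followed by the Frobenius. So $\rho$ takes our class to $v \otimes 1 \in \pi_i N(\cC_k)^{(1)}$. As $k$ is perfect, $\rho$ is surjective, and Proposition~\ref{artin} applies.
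\end{proof}

\subsection{Degeneration in families}

To use a bound on the diagonal dimension, we take the $Z_i$ from a Whitehead filtration.

\begin{lemma}\label{length}
Let $R$ be a commutative ring and $B^\bullet$ a filtered $R_\Lambda^\bullet$-algebra with underlying algebra $B$. Suppose that $\pi_* B$ is projective over $R$, that $B^w = \tau_{\geq w} B$ for all $w$, and that $\ddim B \leq d$. Then $\pi_i N(B^\bullet)^{i-d} \to \pi_i N(B)$ is surjective for all $i$.
\end{lemma}
\begin{proof}
Let $\mathrm{sk}_s$ denote the part of the unnormalized bar or Hochschild complex in simplicial degrees $\leq s$. Let $C_s$ be the cone of $\mathrm{sk}_{s-1} \mathrm{Bar}(B) \to B$, so that $C_0 = B$. The contracting homotopy of the augmented bar complex shows that each bimodule map $C_s \to C_{s+1}$ is zero on homotopy groups. A composite of $d+1$ such maps out of the diagonal bimodule is null, by induction on the number of layers in the definition of $\ddim$. (This is the ghost lemma; see \cite{Rou}.) Hence $\mathrm{sk}_d \mathrm{Bar}(B) \to B$ has a bimodule section, and $\mathrm{sk}_d N(B) \to N(B)$ is surjective on homotopy groups.

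The filtered object $\mathrm{sk}_d N(B^\bullet)$ is an iterated extension of the objects $\Sigma^s (B^\bullet)^{\otimes (s+1)}$ for $0 \leq s \leq d$, with tensor products over $R_\Lambda^\bullet$. By projectivity, $(B^\bullet)^{\otimes(s+1)}$ is the Whitehead filtration of $B^{\otimes(s+1)}$. So the cofiber of $\mathrm{sk}_d N(B^\bullet)^w \to \mathrm{sk}_d N(B)$ has homotopy only in degrees $\leq w+d-1$. For $w = i-d$ its $\pi_i$ vanishes, which proves the lemma.
\end{proof}

\begin{lemma}\label{spread}
In Theorem~\ref{main} and Theorem~\ref{dimthm}(1), we may assume that $A$ is finitely generated over $\F_p$.
\end{lemma}
\begin{proof}
Formality is preserved by base change. Since $W_2$ commutes with filtered colimits, the lift descends to $W_2(A_0)$ for a finitely generated subring $A_0 \subset A$, which is reduced if $A$ is.

For Theorem~\ref{main}, the locus $\{\fp : i \in S_\fp\}$ is closed in $\operatorname{Spec} A_0$, and empty for almost all $i$. So the condition on $S_\fp$ fails on a closed subset. Its ideal generates the unit ideal of $A$, so the subset becomes empty after enlarging $A_0$.

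For Theorem~\ref{dimthm}(1), perfect modules and maps between them descend to finite stages. We can therefore descend the generator of $\perf(\wt B)$, a presentation of $\wt B$ as a retract of a finite free module, and the resolution of the diagonal of $B$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main}(1) and \ref{dimthm}(1)]
The hypotheses are stable under base change. By Lemmas~\ref{spread} and \ref{detect}, we may assume that $A$ is Artinian local with finite residue field $k$. We verify the conditions of Proposition~\ref{criterion}.

In Theorem~\ref{main}(1), $X(\wt\cC) = \THH(\wt\cC)$ is a perfect $\THH(W)$-module whose base change to $k$ is $(-p)$-connective. By Nakayama's lemma it is $(-p)$-connective. For $i \leq p$, take $Z_i = X(\wt\cC)$. For $i>p$, a composition series of $A'$ shows that $\pi_i N(\cC_{A'})=0$, and we take $Z_i = 0$.

In Theorem~\ref{dimthm}(1), consider the filtered algebra $\wt B^\bullet = \tau_{\geq \bullet} \wt B$, and take $Z_i = X(\wt B^\bullet)^{i-2p}$. This is $(i-2p)$-connective, since $X(\wt B^\bullet)$ is diagonally connective. By projectivity, $\wt B^\bullet \otimes_W A'$ is the Whitehead filtration of $B_{A'}$. So condition (2) follows from \eqref{XN} and Lemma~\ref{length}.
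\end{proof}

\begin{remark}\label{compare}
In the situation of Theorem~\ref{mathew}, the ring $\wt A$ is formally smooth over $\Z/p^2$ \cite[Sec.~4.2]{Mat}. So $\wt A \to A$ lifts to $\wt A \to W_2(A)$, and $\cC$ lifts to $W_2(A)$. Such a map also exists, for any $A$, when $\wt A$ carries a lift of Frobenius. Moreover, if $\HH_i(\cC/A)=0$ for $i<-p$, then the same holds for each fiber. Hochschild homology of a fiber is self-dual \cite{Shk}, so $S_\fp \subset [-p,p]$. Thus Theorem~\ref{main}(1) implies Theorem~\ref{mathew}, with $p$ in place of $p-1$ in part (2).
\end{remark}

\begin{remark}\label{flatlift}
Lang \cite{Lang} constructed smooth projective surfaces over ramified $p$-adic discrete valuation rings $\mathcal{O}$ whose special fibers have nondegenerate Hodge-to-de Rham spectral sequence. For a surface, this forces the noncommutative spectral sequence to be nondegenerate as well \cite{AV,AB}. Taking $A = \mathcal{O}/p$ and $\wt A = \mathcal{O}/p^2$, we see that Theorem~\ref{main}(1) would be false with an arbitrary flat lift in place of $W_2(A)$.
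\end{remark}

\section{The Sen operator and further degeneration results}

\subsection{Differentiating the B\"okstedt element}

Let $k$ be a perfect field, and let $W^\bullet$ be $W_2(k)$ with its $p$-adic filtration. For a filtered object $V^\bullet$, we write $V(n)^w = V^{w-n}$, and we let $\tau \colon V^w \to V^{w-1}$ be the transition map.

\begin{proposition}\label{sen}
Let $M^\bullet = \wt M^\bullet \otimes_{\THH(W^\bullet)} \THH(k)$ for a filtered $\THH(W^\bullet)$-module $\wt M^\bullet$. There are maps $\nabla \colon \pi_i M^w \to \pi_{i-2} M^{w-1}$, commuting with $\tau$, such that
\[ \nabla \sigma - \sigma \nabla = \tau. \]
In particular, if an unfiltered $\THH(k)$-module $M$ is induced from $\THH(W_2(k))$, then $\pi_* M$ has an operator $\nabla$ of degree $-2$ with $\nabla\sigma - \sigma\nabla = 1$.
\end{proposition}
\begin{proof}
Put $T = \THH(k)$ and $\wt T = \THH(W^\bullet)$. We use $\einf$-cotangent complexes $\mathbb{L}$ in filtered spectra, with the levelwise $t$-structure. The kernel of $W^\bullet \to k$ is the square-zero ideal $k(1)$. By the connectivity estimates of \cite[Sec.~7.4.3]{HA}, $\mathbb{L}_{k/W^\bullet}$ is $1$-connective with $\pi_1 = k(1)$.

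Cotangent complexes commute with colimits, so $\mathbb{L}_{T/\wt T}$ is the colimit of a local system on $S^1$ with fiber $T \otimes_k \mathbb{L}_{k/W^\bullet}$. Collapsing the basepoint and then truncating $\mathbb{L}_{k/W^\bullet}$, we obtain a $\wt T$-linear derivation
\[ \partial \colon T \to \mathbb{L}_{T/\wt T} \to \Sigma T \otimes_k \mathbb{L}_{k/W^\bullet} \to \Sigma^2 T(1). \]
After forgetting filtrations, its effect on $\pi_2$ is the composite
\[ \pi_2 T \cong \pi_2 \mathbb{L}_{T/k} \cong \pi_1 \mathbb{L}_{k/\bS} \to \pi_1 \mathbb{L}_{k/W_2(k)} \cong k. \]
The first isomorphism holds because the cofiber of $k \to T$ is $2$-connective, and the second comes from the same collapse. The next map is surjective because $\Omega^1_{W_2(k)/\Z} \otimes k = 0$. After rescaling, we may thus assume that $\partial \sigma = \tau$.

The derivation is a $\wt T$-algebra section $T \to T \oplus \Sigma^2 T(1)$ of the trivial square-zero extension. Tensoring with $\wt M^\bullet$ gives a map $(\mathrm{id}, \nabla) \colon M^\bullet \to M^\bullet \oplus \Sigma^2 M^\bullet(1)$ which is linear over this section. Linearity with respect to $\sigma$ is the stated formula. The unfiltered assertion is the case of a constant tower.
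\end{proof}

\subsection{Reduced bases}

In this subsection $\Lambda = \Z$. Call a set of integers \emph{admissible} if no two of its elements differ by $2mp+1$ with $m \geq 1$.

\begin{lemma}\label{gap}
Let $M$ be a bounded below $\THH(k)$-module induced from $\THH(W_2(k))$. Suppose that $\pi_*(M/\sigma)$ is finite-dimensional and lies in an admissible set of degrees. Then $\pi_* M \to \pi_* (M/\sigma)$ is surjective.
\end{lemma}
\begin{proof}
The graded $k[\sigma]$-module $\pi_* M$ is finitely generated, and we must show that it is torsion-free. Suppose that $e \in \pi_i M$ generates a summand $k[\sigma]/\sigma^j$ with $j \geq 1$. Then
\[ 0 = \nabla(\sigma^j e) = j\sigma^{j-1} e + \sigma^j \nabla e. \]
Projecting to the summand shows that $p$ divides $j$. But the summand contributes to $\pi_*(M/\sigma)$ in degrees $i$ and $i+2j+1$, contrary to admissibility.
\end{proof}

\begin{proposition}\label{dvr}
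Theorem~\ref{main}(2) holds for $A = k[[x]]$.
\end{proposition}
\begin{proof}
Let $V$ denote the Verschiebung, and let $\wt A$ be the quotient of $W_2(A)$ by the ideal $V(\bigoplus_{0<j<p} x^j A^p)$. Since $p[a] = V(a^p)$, multiplication by $p$ identifies $A$ with the kernel of $\wt A \to A$. So $\wt A$ is a flat $W_2(k)$-algebra lifting $A$, and $\cC$ lifts to it. Choose a lift of $x$ to $\wt A$.

Let $\bS[x]$ be the spherical monoid algebra of $\mathbb{N}$. For $n \geq 1$, put $A_n = A/x^n$ and
\[ \Theta_n = \THH(A) \otimes_{\THH(\bS[x])} \bS[x]/x^n, \qquad M_n = \THH(\cC) \otimes_{\THH(A)} \Theta_n. \]
The same formulas over $\wt A$ show that $M_n$ is induced from $\THH(W_2(k))$. The module $\Theta_n$ is connective, and $\Theta_n/\sigma = \HH(A/k[x])/x^n = A_n$. Hence $M_n$ is bounded below and $M_n/\sigma = N(\cC_{A_n})$.

We claim that if $N(\cC_{A_n})$ is free, then $N(\cC_{A_{n+1}})$ is formal. Since freeness is automatic for $n=1$, the proposition then follows from Lemma~\ref{detect}.

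If $N(\cC_{A_n})$ is free, its homotopy lies in the same degrees as that of $N(\cC_k)$. By Lemma~\ref{gap}, the map $\pi_* M_n \to \pi_* N(\cC_k)$ is surjective. Next, $\phi \colon \THH(\bS[x]) \to \bS[x]^{tC_p}$ factors as an $\einf$-map through $\bS[x]$, and takes $x$ to $x^p$ \cite[Constr.~11.5]{BMS}. As $x^{pn}=0$ in $A_{n+1}$, the unit of $Q(A_{n+1})$ extends to a $\THH(A)$-module map $\Theta_n \to Q(A_{n+1})$. This gives
\[ M_n \to Y(\cC_{A_{n+1}}) \xrightarrow{\rho} N(\cC_k)^{(1)}. \]
The module map $\Theta_n \to k$ which induces this composite is determined by its effect on $\pi_0$. So the composite is the reduction $M_n \to N(\cC_k)$ followed by $v \mapsto v \otimes 1$. Hence $\rho$ is surjective on homotopy groups, and Proposition~\ref{artin} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
By Lemma~\ref{spread}, we may assume that $A$ is reduced and finitely generated. Fix a maximal ideal $\fm$. The local homomorphisms $A_\fm \to k[[x]]$, with $k$ finite, are jointly injective. Indeed, a nonzero element of $A_\fm$ is nonzero at the closed point or on some integral curve through it, and we can complete the normalization of that curve.

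Represent $N(\cC)_\fm$ by a minimal complex of finite free $A_\fm$-modules. Its base change to each $k[[x]]$ is minimal and, by Proposition~\ref{dvr}, has free homology. So the differential vanishes after each such base change, and hence is zero. Thus $\pi_* N(\cC)$ is projective. In the same way, a first nonzero differential in the Tate spectral sequence would remain nonzero over some $k[[x]]$, contradicting Proposition~\ref{dvr}.
\end{proof}

\subsection{Lifts with nonprojective homology}

If $\pi_* \wt B$ is not projective, the Whitehead filtration of $\wt B$ does not reduce to that of $B$. We use instead Deligne's d\'ecalage of the $p$-adic filtration. Each application of $\nabla$ then costs one step in the filtration, which accounts for the difference $p-1$ between the two bounds in Theorem~\ref{dimthm}.

\begin{lemma}\label{dec}
Let $\wt B$ be a proper dg algebra over $W_2(k)_\Lambda$, and let $B = \wt B \otimes_{W_2(k)} k$. There is a filtered $W^\bullet \otimes_\Z \Lambda^\bullet$-algebra $\wt B^\bullet$ with underlying algebra $\wt B$, such that $B^\bullet = \wt B^\bullet \otimes_{W^\bullet} k$ satisfies $B^w = \tau_{\geq w} B$.
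\end{lemma}
\begin{proof}
Take $\wt B$ to be cofibrant, so that it is also cofibrant as a dg module. With the convention that $p^j=1$ for $j \leq 0$, put
\[ \wt B^w_n = \{ b \in p^{w-n} \wt B_n : db \in p^{w-n+1} \wt B_{n-1} \}. \]
By the Leibniz rule, this is a filtered dg algebra over $W^\bullet \otimes_\Z \Lambda^\bullet$.

The remaining assertion depends only on the dg module $\wt B$. Lifting a splitting of $\wt B/p$, write it as the sum of a contractible dg module and a dg module $H$ of finite rank whose differential is divisible by $p$. The first summand is a sum of shifts of $W_2(k) \xrightarrow{1} W_2(k)$, on which every step of the filtration is acyclic.

We claim that $H$ is a direct sum of bounded complexes of free $W_2(k)$-modules. This is clear if $\Lambda=\Z$. In the periodic case, write its differential as $p d_0$, where $d_0$ is an odd endomorphism of the finite-dimensional $\Z/2$-graded space $H/p$. Any graded $d_0$-stable decomposition of $H/p$ lifts to a decomposition of $H$. A nonzero summand on which $d_0$ is invertible would be cofibrant and acyclic with nonacyclic reduction, which is impossible. So $d_0$ is nilpotent, and its Jordan blocks prove the claim.

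On $H$, the condition on $db$ is automatic. Thus $H^\bullet$ is a sum of bounded complexes of free filtered modules, with $H_n \otimes_{W_2(k)} W^\bullet(n)$ in degree $n$. Its base change to $k$ is $\bigoplus_n \Sigma^n (H_n/p)(n)$, which is the Whitehead filtration of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dimthm}(2)]
Degeneration can be checked after a field extension, so we may assume that $A=k$ is perfect. With $B^\bullet$ as in Lemma~\ref{dec}, put $M^\bullet = X(B^\bullet)$. This is diagonally connective and induced from $\THH(W^\bullet)$, and $M^\bullet/\sigma = N(B^\bullet)$.

Let $v \in \pi_i N(B)$. By Lemma~\ref{length}, it comes from $\pi_i N(B^\bullet)^w$ with $w = i-p-1$. The boundary of a preimage is a class $y \in \pi_{i-3} M^w$ with $\sigma y = 0$. Proposition~\ref{sen} gives $\sigma \nabla^j y = -j \tau \nabla^{j-1} y$ for $j \geq 1$, and therefore
\[ \sigma^{p-1} \nabla^{p-1} y = (-1)^{p-1} (p-1)!\, \tau^{p-1} y. \]
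But $\nabla^{p-1} y$ lies in $\pi_{i-2p-1} M^{i-2p} = 0$. Hence $\tau^{p-1} y = 0$, and $y$ vanishes in $\pi_{i-3} X(B)$. This means that $v$ lifts to $\pi_i X(B)$. The image of this lift in $\pi_i Y(B)$ maps to $v \otimes 1$ under $\rho$, so Proposition~\ref{artin} completes the proof.
\end{proof}

\end{document}
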